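# Breakdown of subdiffusion at long times in an interacting quasiperiodic lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the expansion of an interacting condensate in a quasiperiodic lattice, described by the discrete nonlinear Schrödinger equation. We prove that the peak density decays, and the participation number grows, more slowly than any power of time. This holds in the whole localized phase, for every Diophantine ratio of the lattice wavevectors and for every lattice phase, interaction strength and initial state. The width is slower than any power as well, provided the density stays below an algebraically decaying envelope. Self-similar subdiffusion is therefore a transient in this model. The proof rests on a lower bound for the energy mismatch of multi-wave processes that needs no expansion in the tunneling.

---

Interactions allow a wave to leak out of the localized states of a disordered medium, and the law of this leakage has been disputed for three decades. Simulations find a width growing as $\sigma\propto t^\alpha$ with $\alpha<1/2$ [1]. Lucioni *et al.* observed such an expansion for a condensate in a quasiperiodic lattice, with $\alpha=0.2$–$0.4$ over about one decade in time, and left its ultimate fate open [2]. Longer simulations of that lattice gave $\alpha=1/6$ at low density [3]. Perturbative arguments for random lattices suggest instead that no power law can last forever [4].

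Rigorous results for general wave packets are largely confined to the atomic limit, where the tunneling is itself a small parameter. There, localization persists for long but finite times in random [5] and quasiperiodic [6,7] lattices. Mi *et al.* [7] reach superpolynomial times and single out fixed tunneling as an open problem. De Roeck *et al.* [8] proved that the peak of a packet eventually exceeds $\exp[-2(\ln t)^{3/4}]$, in random chains with no linear tunneling. Beyond the atomic limit, slow relaxation is known for a random Klein-Gordon chain in thermal equilibrium [9].

Here we treat the lattice of Ref. [2] at all late times and at any tunneling for which the linear system is localized. In units of the tunneling energy $J$, and after changing the sign of $\psi$ on alternate sites, the model is

$$i\dot\psi_x=(H_\theta\psi)_x+g|\psi_x|^2\psi_x,\qquad (H_\theta\psi)_x=\psi_{x+1}+\psi_{x-1}+2\lambda\cos[2\pi(\theta+x\beta)]\,\psi_x. \tag{1}$$

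The disorder strength $\Delta$ enters through $\lambda=\Delta/2J$, and we assume $\lambda>1$. The wavevector ratio $\beta$ is Diophantine: $\|k\beta\|\ge c_0|k|^{-\tau}$ for all integers $k\ne0$, with some $c_0>0$ and $\tau\ge1$. Here $\|\cdot\|$ is the distance to the nearest integer. Almost every $\beta$ qualifies, as does the golden ratio. We write $\rho_x=|\psi_x|^2$, with $\sum_x\rho_x=1$, and define the peak density $M=\max_x\rho_x$ and the width $\sigma=(\sum_xx^2\rho_x)^{1/2}$.

**Theorem 1.** *There are $\gamma\in(0,1)$ and $T_0$, depending only on $\lambda$ and $\beta$, such that the following holds for every $\theta$, every real $g$ and every solution of Eq. (1). Let $T\ge T_0$ and $D=\exp[(\ln T)^\gamma]$.*

*i) The peak density obeys*
$$M(T)\ge D^{-3}\min\{M(0),1/|g|\}. \tag{2}$$

*ii) Call a site dense if $|g|\rho_x>1/D$. Let $R$ be the largest $|x|$ of a site that is dense at some time in $[0,T]$, with $R=0$ if there is none. Then*
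$$\sigma(t)\le\sigma(0)+R+3D\qquad(0\le t\le T). \tag{3}$$

*iii) If $|g|M(0)\le D^{-3}$, no site becomes dense up to time $T$, and*
$$\rho_x(t)\le5\sum_ye^{-|x-y|/D}\rho_y(0)\qquad(0\le t\le T). \tag{4}$$

The length $D$ grows more slowly than any power of $T$. By Eq. (2), so does the participation number $(\sum_x\rho_x^2)^{-1}\le M^{-2}$.

Equation (3) concerns the quantity measured in Ref. [2]. Suppose that $\sigma(0)<\infty$ and that $\rho_x(t)\le C_0|x|^{-s}$ at all times, for some $s>0$. This covers every profile that decreases away from the origin. It also covers self-similar Gaussian or flat-top clouds, with or without a trapped core. Then $R\le(C_0|g|D)^{1/s}$, and for large $t$

$$\sigma(t)\le\exp[C(\ln t)^\gamma]. \tag{5}$$

The asymptotic exponent is thus $\alpha=0$. It remains zero if $C_0$ grows as $t^{o(1)}$, which leaves room for density fluctuations. Without any envelope assumption, reaching $\sigma(T)\ge T^\alpha$ requires a density $T^{-o(1)}$ to appear at a distance of order $T^\alpha$. The subdiffusive picture predicts a density $T^{-\alpha}$ there.

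Statement iii) gives long-time localization at fixed tunneling. Take $g$ small and $D=|g|^{-\delta}$, with any $0<\delta\le1/3$. Every cloud then widens by at most $3|g|^{-\delta}$ sites during a time longer than any power of $1/|g|$.

The mechanism is the existence of barriers, places where all interaction-assisted hopping processes up to a high order are off resonance. We take the idea of barriers from Wang and Zhang [5] and the perturbative recursion from Refs. [8,9]. The new ingredient is control of the resonances between the exact energies. Let $N(E)$ be the integrated density of states, and define $\mathcal E(\theta)$ for $2\theta\notin\beta\mathbb Z+\mathbb Z$ by

$$N(\mathcal E(\theta))=1-2\|\theta\|. \tag{6}$$

For almost every $\theta$, the state localized near site $n$ has energy $\mathcal E(\theta+n\beta)$.

**Theorem 2.** *There are $A,C,L_0\ge1$, depending only on $\lambda$ and $\beta$, with the following property. Let $L\ge L_0$ and $q\ge1$ be integers with $(q\ln L)^A\le L$. For all $\theta\in[0,1]$ outside a set of measure $C/L^2$,*
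$$\Big|\sum_{|n|\le L}m_n\,\mathcal E(\theta+n\beta)\Big|\ge\exp[-(q\ln L)^A] \tag{7}$$
*for every integer vector $m$ with $0<\sum|m_n|\le q$.*

In particular, the energies are rationally independent for almost every $\theta$. The difficulty is that they all depend on a single parameter, through a function with a dense set of jumps. We continue $\mathcal E$ to complex $\theta$, where each jump becomes a slit across which two levels are exchanged. The Wronskian of a set of levels only changes sign under exchanges within the set. A near resonance would make this Wronskian very small near the real axis. We show that the smallness would then spread far from the axis, where an explicit lower bound forbids it. The full proofs are in the supplementary material.

In conclusion, a self-similar power-law expansion cannot persist in Eq. (1) for any $\Delta>2J$. This does not contradict the finite-time data of Refs. [2,3]. We have not estimated $T_0$, and Eq. (1) omits radial modes, noise and quantum fluctuations. Our $\gamma$ is close to one, so the rates of Refs. [7,8] remain better in the atomic-limit settings treated there. It also remains open whether an exceptional solution can increase $\sigma$ as a power of time by carrying a dense lump across the lattice.

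## Supplementary material

Below, $C$ and $c$ are positive constants that depend only on $\lambda$ and $\beta$. The sign $\equiv$ means equality modulo 1, and $\mathbb D(z,r)$ is the disc of center $z$ and radius $r$. We use four known facts about $H_\theta$ and its spectrum $\Sigma$.

- **(F1)** $\int\ln|E-E'|\,dN(E')=\ln\lambda$ for $E\in\Sigma$. The dual operator, with tunneling $\lambda$ and potential amplitude 2, has the same $N$ [10].
- **(F2)** $|N(E)-N(E')|\le C|E-E'|^{1/2}$ [11].
- **(F3)** The gaps $G_k$ are labeled by the integers $k\neq0$, with $N\equiv k\beta$ on $G_k$ and $0<|G_k|\le Ce^{-c|k|}$ [12].
- **(F4)** For almost every $\theta$ there is a real orthonormal eigenbasis, and $\int_0^1\sum_\varphi|\varphi(0)\varphi(y)|\,d\theta\le Ce^{-2c_1|y|}$ for some $c_1>0$ [13].

We also use that any $C\delta^{-\tau-1}$ consecutive points of an orbit of the rotation by $\beta$ are $\delta$-dense on the circle. Indeed, Dirichlet's theorem gives $k\le1/\delta$ with $c\delta^\tau\le\|k\beta\|\le\delta$, and one takes multiples of $k$. The same holds for $2\beta$.

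## Labeling the localized states

**Lemma 1.** *There is an integrable periodic function $Y$ such that, for almost every $\theta$, the eigenfunctions carry distinct labels $n\in\mathbb Z$ with*
$$H_\theta\varphi_n=\mathcal E(\theta+n\beta)\varphi_n,\qquad|\varphi_n(x)|\le Y(\theta+x\beta)\,e^{-c|n-x|}. \tag{S1}$$

If a label does not occur, we set $\varphi_n=0$.

*Proof.* Put $Y(\theta)=\sum_ye^{c_1|y|}\sum_\varphi|\varphi(0)\varphi(y)|$, which is integrable by (F4). We may assume that $Y$ is finite along the orbit of $\theta$ and that $2\theta\notin\beta\mathbb Z+\mathbb Z$.

We identify the energy by the usual duality argument (see Ref. [11]). For an eigenfunction $\varphi$ of energy $E$, let $\Phi(\xi)=\sum_y\varphi(y)e^{2\pi iy\xi}$. The sequence $e^{2\pi ik\theta}\Phi(\xi+k\beta)$ solves the dual equation. Its conserved current ${\rm Im}[e^{2\pi i\theta}\Phi(\xi+\beta)\overline{\Phi(\xi)}]$ is continuous and invariant under $\xi\to\xi+\beta$, hence constant. If it vanished, $\Phi/\bar\Phi$ would be an eigenfunction of the rotation with eigenvalue $e^{-4\pi i\theta}$, which we have excluded.

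Thus $\Phi$ has no real zeros. Let $n$ be its winding number. The phase of the dual solution advances at each step by an angle that lies always in $(0,\pi)$ or always in $(-\pi,0)$, with mean $\pm2\pi\|\theta+n\beta\|$. Its real part therefore changes sign with frequency $2\|\theta+n\beta\|$. By Sturm oscillation this frequency is $1-N(E)$, so $E=\mathcal E(\theta+n\beta)$. Eigenvalues in one dimension are simple, so the labels are distinct.

Now let $\varphi(x)\neq0$. The function $\Phi_x(z)=\sum_y\varphi(y)z^{y-x}$ is bounded by $b=Y(\theta+x\beta)/|\varphi(x)|$ for $|\ln|z||<c_1$. It has modulus at least 1 somewhere on the unit circle. The superharmonic function $\ln(b/|\Phi_x|)\ge0$ is at most $\ln b$ at that point.

The harmonic measure of the annulus $|\ln|z||<c_1/2$, seen from that point, has density at least $c$ on both circles. Hence the mean $v(s)$ of $\ln(b/|\Phi_x|)$ over $|z|=e^s$ satisfies $v(\pm c_1/2)\le C\ln b$. Since $v$ is concave and nonnegative on $(-c_1,c_1)$, we get $|v'(0)|\le C\ln b$. By the argument principle $v'(0)=x-n$, which gives (S1). ∎

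## Energies at complex phase

By (F1) and (F2), $dN$ is the equilibrium measure of $\Sigma$, and $\mathcal G(E)=\int\ln|E-E'|\,dN(E')-\ln\lambda$ is its continuous Green function. The comb theorem [14] then states that

$$\Theta(E)=\frac i{2\pi}\Big[\int\ln(E-E')\,dN(E')-\ln\lambda\Big]$$

maps the upper half-plane conformally onto the half-strip $-\frac12<{\rm Re}\,\theta<0$, ${\rm Im}\,\theta>0$, with one vertical slit removed for each gap. (Combs of small quasiperiodic potentials are studied in Ref. [15].)

The slit of $G_k$ stands at $s=(N|_{G_k}-1)/2$, so $2s\equiv k\beta$. Its height is $\max_{G_k}\mathcal G/2\pi$. In a gap, (F2) gives $|\mathcal G'(E)|\le C\,{\rm dist}(E,\Sigma)^{-1/2}$. By (F3) the height is therefore at most

$$h_k=\min\{h_*,Ce^{-c|k|}\},$$

where $h_*>0$ is the largest height. We set $y_*=h_*+1$.

The inverse of $\Theta$ has the boundary values (6), and we call it $\mathcal E$ too. Reflection in the vertical sides makes it 1-periodic. In the variable $z=e^{2\pi i\theta}$ it equals $\lambda/z+O(z)$, because $\int E\,dN=0$.

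**Finitely many slits.** Let $\mathcal E_K$ be the corresponding map for the comb that keeps only the slits with $|k|\le K$, again normalized to $\lambda/z+O(z)$. Reflect it also in the real axis. It becomes even, 1-periodic and holomorphic off finitely many slits per period.

It is bounded in each horizontal strip, uniformly in $K$. Indeed, it is univalent in $z$ for ${\rm Im}\,\theta>y\ge h_*$. By Koebe's bound, the values it omits there have modulus at most $2\lambda e^{2\pi y}$. These include all its values for $|{\rm Im}\,\theta|<y$.

The function $\phi=\mathcal E_K\circ\Theta$ maps the upper half-plane into itself and equals $E+O(1/E)$ at infinity. It is locally bounded, uniformly in $K$, and its boundary values are real outside the gaps with $|k|>K$. Its Herglotz representation reads $\phi(E)-E=\pi^{-1}\int{\rm Im}\,\phi(E')\,dE'/(E'-E)$. Therefore

$$|\mathcal E_K(\theta)-\mathcal E(\theta)|\le C\sum_{|k|>K}\frac{|G_k|}{{\rm dist}(\mathcal E(\theta),G_k)}\le Ce^{-cK}. \tag{S2}$$

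The last inequality holds in two cases.

1. It holds on the line ${\rm Im}\,\theta=y_*$, where the distances are bounded below.
2. It holds for real $\theta$ with $\|2\theta-k\beta\|\ge e^{-c'|k|}$ for all $|k|>K$, where $c'$ is a small constant. By (F2) the distances are then at least $ce^{-2c'|k|}$. The excluded phases have measure at most $Ce^{-c'K}$.

**Exchange of levels.** The function $\mathcal E_K$ is real on both sides of a slit at $s$. By Schwarz reflection it continues through the slit as $\mathcal E_K(2s-\theta)=\mathcal E_K(\theta-k\beta)$. For the levels $e_n(\theta)=\mathcal E_K(\theta+n\beta)$ this gives the following rule.

*If $0<|n-n'|\le K$, then $e_n$ and $e_{n'}$ share a slit of half-length at most $h_{n-n'}$ at each $s$ with $2s+(n+n')\beta\equiv0$. Continuation through that slit exchanges them. There are no other slits.*

## A lower bound on the Wronskian

For a set $S$ of $p\ge1$ labels, let $W=\det(d^je_n/d\theta^j)_{n\in S,\,0\le j<p}$.

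**Lemma 2.** *Let $P$ be large, and suppose that $p\le P$, $S\subset[-2L,2L]$, $\ln L\le P$ and $K\ge P^3$. Then*
$$\max_{{\rm Im}\,\theta=y_*}|W|\ge e^{-CP^9}.$$

*Proof.* Put $\zeta=ze^{2\pi y_*}$ and expand $e_n=\sum_{l\ge-1}f_{nl}\zeta^l$, where $|f_{nl}|\le C$. For a set $\Lambda$ of $p$ exponents, let $f_\Lambda=\det(f_{nl})_{n\in S,\,l\in\Lambda}$ and $\langle\Lambda\rangle=\sum_{l\in\Lambda}l$. Note that $|f_\Lambda|\le(CP)^P$.

*1) One minor is not too small.* Write $\mathcal E=\sum_l\hat{\mathcal E}_lz^l$. The singularities on the circle of convergence are the tips of the finitely many tallest slits. They are square-root branch points, because $\mathcal G''<0$ in a gap. Darboux's theorem [16] gives

$$\hat{\mathcal E}_l=e^{2\pi h_*l}\,l^{-3/2}\Big[\sum_sb_se^{-2\pi ils}+O(1/l)\Big],\qquad b_s\ne0,$$

where $s$ runs over the positions of these slits. The trigonometric sum has positive mean square in $l$. We can thus fix $l_0$ at which its modulus exceeds four times the error term for all $l\ge l_0$.

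By Dirichlet's theorem there is a positive even $j\le CP$ with $\|j\beta/2\|\le c/P$. Each $2s$ is a fixed multiple of $\beta$ modulo 1. For $c$ small, the sum therefore keeps at least half its modulus on $\Lambda_0=\{l_0,l_0+j,\dots,l_0+(p-1)j\}$.

These exponents are at most $CP^2$. By (S2), the corresponding coefficients of $\mathcal E_K$ in powers of $\zeta$ have modulus at least $e^{-CP^2}$. Up to a phase, $f_{\Lambda_0}$ is their product times the Vandermonde determinant of the numbers $e^{2\pi ijn\beta}$, $n\in S$. These numbers are separated by at least $c(PL)^{-\tau}$. Hence

$$|f_{\Lambda_0}|\ge e^{-CP^3},\qquad\langle\Lambda_0\rangle\le CP^3.$$

*2) One minor dominates at some radius.* For $y\ge1$ let $\omega(y)=\max_\Lambda(\ln|f_\Lambda|-y\langle\Lambda\rangle)$. Comparison with $\Lambda_0$ shows that $\omega(y)\ge-CP^3y$ and that every maximizer has $\langle\Lambda\rangle\le CP^3$. The function $\omega$ is convex with integer slopes, so it has at most $CP^3$ linear pieces. There is therefore $y\le CP^6$ such that one set $\Lambda$ is a maximizer throughout $[y-P^3,y+P^3]$.

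Take the linear combinations of the $e_n$ that have the form

$$\tilde e_l=\zeta^l+\sum_{k\notin\Lambda}b_{lk}\zeta^k,\qquad l\in\Lambda.$$

By Cramer's rule $|b_{lk}|=|f_{\Lambda'}/f_\Lambda|$, where $\Lambda'$ is $\Lambda$ with $l$ replaced by $k$. Maximality at $y\pm P^3$ gives $|b_{lk}|e^{-y(k-l)}\le e^{-P^3|k-l|}$. On the circle $|\zeta|=e^{-y}$, and for $j<p$, it follows that

$$\big|\zeta^{-l}(\zeta\partial_\zeta)^j\tilde e_l-l^j\big|\le(CP^3)^Pe^{-P^3}.$$

The determinant $\det(l^j)$ is a nonzero integer. These errors change it by at most $e^{CP^2\ln P-P^3}<1/2$. Thus $|W|\ge\frac12e^{\omega(y)}\ge e^{-CP^9}$ on this circle. The maximum principle for $\zeta^pW$ in $|\zeta|\le1$ completes the proof. ∎

## Absence of multi-wave resonances

We now prove Theorem 2. Set

$$Q=q\ln L,\quad P=Q^{3\tau(\tau+1)+2},\quad d=P^{-4\tau},\quad X=P^{b},\quad K=XQ^2,\quad\epsilon=L^{-3}.$$

The constant $b\ge4\tau$ is fixed in step 4, and $A$ is defined by $K=Q^A$. Then $P\ge Q^8$, and $P$, $1/d$ and $K$ are at most $L$. We take $L$ large throughout.

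Call a real $\theta_0$ admissible if $\|2\theta_0+j\beta\|>24\epsilon$ for all $|j|\le5L$. The other phases have measure at most $C/L^2$. For admissible $\theta_0$, all $e_n$ with $|n|\le2L$ are holomorphic in $\mathbb D(\theta_0,12\epsilon)$. Let $m$ be as in the theorem and $F=\sum_nm_ne_n$. We claim that

$$\sup_{\mathbb D(\theta_0,\epsilon)}|F|>e^{-X}. \tag{S3}$$

In steps 1–4 we assume the opposite and derive a contradiction.

*1) Choice of the levels.* Call the bond $(x,x+1)$ a cut if $\|2\theta_0+(2x+1)\beta-\frac12\|\le cQ^{-3\tau}$, with $c$ small. Consecutive cuts are at most $CQ^{3\tau(\tau+1)}$ apart. Let $S$ be the union of the blocks between consecutive cuts that meet the support of $m$. Then $|S|\le P$, $S\subset[-2L,2L]$, and these blocks are bounded by at most $2q$ cuts.

A slit that exchanges a label in $S$ with one outside $S$ involves two labels $n\le x<n'$ on opposite sides of one of these cuts. Put $j=n+n'-2x-1$, so that $|j|\le n'-n$. The slit is contained in a segment

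$$s+i[-h_j,h_j],\qquad2s+(2x+1+j)\beta\equiv0,\qquad|j|\le K.$$

Let $\Gamma$ be the union of all such segments over the bounding cuts. Since $\|\frac12+j\beta\|\ge\frac12\|2j\beta\|$, the definition of a cut gives

$$|s-\theta_0|\ge c(1+|j|)^{-\tau}\qquad\text{for }|j|\le Q^3. \tag{S4}$$

*2) A subharmonic function.* Let $Z$ be the set of tips of slits that exchange two labels of $S$. It has at most $2P^2$ points per period. Away from $\Gamma\cup Z$, continuation only permutes the levels in $S$, so $W^2$ is single-valued and holomorphic there.

In a disc that avoids $\Gamma\cup Z$, each level continues to a holomorphic function bounded by $C$, by the monodromy theorem. In any fixed horizontal strip, Cauchy's estimates then give $|W|\le(CP/t)^{P^2}$, where $t=\min\{1,{\rm dist}(\theta,\Gamma\cup Z)\}$. Hence

$$u=\ln|W|+P^2\sum_{w\in Z\ {\rm mod}\ 1}\ln|\sin\pi(\theta-w)|$$

satisfies

$$u\le CP^4+P^2\ln^+\frac1{{\rm dist}(\theta,\Gamma)}. \tag{S5}$$

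Being bounded above near the points of $Z\setminus\Gamma$, $u$ extends to a subharmonic function off $\Gamma$. On the line ${\rm Im}\,\theta=y_*$ we have $u\ge\ln|W|$.

Replacing a level that has $m_n\ne0$ by $F$ multiplies $W$ by $m_n$. Our assumption thus gives $|W|\le e^{-X}(CP/\epsilon)^{P^2}$ for $|\theta-\theta_0|\le\epsilon/2$. In that disc $u\le B-X$, where $B=CP^4$ with $C$ sufficiently large.

*3) Passing the small slits.* List the segments of $\Gamma$ with $|s-\theta_0|\le2d$. By (S4) they all have $|j|>Q^3$. Two indices from the same cut obey $\|(j-j')\beta\|\le8d$, so $|j-j'|\ge cP^4$. Give each listed segment the weight $w_s=P^2+X/\ln(1/2h_j)$. Summing over the cuts,

$$\sum_sw_s\le Cq\Big(P^2+\frac K{P^2}+\frac X{Q^3}+\frac{X\ln K}{P^4}\Big)\le\frac{CX}{(\ln L)^3}. \tag{S6}$$

Let $\Omega$ be the annulus $\epsilon/2<|\theta-\theta_0|<d$ with the closed discs of center $s$ and radius $2h_j$ removed. On its closure, ${\rm dist}(\theta,\Gamma)\ge\min\{d,\frac12\min_s|\theta-s|\}$, and every $\ln|\theta-s|$ is negative. By (S5), the subharmonic function

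$$\tilde u=u+\sum_sw_s\ln|\theta-s|$$

is at most $B$ there. It is at most $B-X$ on the inner circle. The second term of $w_s$ gives the same bound on the boundaries of the removed discs. By the maximum principle,

$$\tilde u\le B-X\,\frac{\ln(d/|\theta-\theta_0|)}{\ln(2d/\epsilon)}\qquad\text{in }\Omega.$$

The disc $\mathbb D(\theta_0+id/4,d/8)$ lies in $\Omega$. On it $|\theta-\theta_0|\le d/2$ and $|\theta-s|\ge d/8$. With (S6) we obtain there

$$u\le B-\frac{X\ln2}{3\ln L}+\frac{CX}{(\ln L)^2}\le B-\frac X{5\ln L}. \tag{S7}$$

*4) Passing the large slits.* There is a constant $\kappa\in(0,\frac12]$ such that ${\rm dist}(\theta_0+iy,\Gamma)\ge\kappa y$ for $y\ge d/4$. This is clear for segments with $h_j\le y/2$, which include all those with $|j|>Q^3$. For the others, (S4) gives $|s-\theta_0|\ge2\kappa h_j\ge\kappa y$.

We use the three-circles inequality in the following form. If $u\le B$ on $\mathbb D(z,r)$ and $u\le B-V$ on $\mathbb D(z,r/8)$, then $u\le B-V/3$ on $\mathbb D(z,r/2)$.

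Apply it to the discs $\mathbb D(\theta_0+iy,\kappa y/2)$, on which $u\le B$ by (S5). Start at $y=d/4$ and multiply $y$ by $1+\kappa/8$ at each step. After at most $C\ln(1/d)$ steps we reach the line ${\rm Im}\,\theta=y_*$. A bounded number of further steps covers one period of that line. Thus (S7) yields

$$\ln|W|\le CP^4-\frac{d^{\,C}X}{5\ln L}\qquad\text{for }{\rm Im}\,\theta=y_*.$$

The constants do not depend on $b$. For $b$ large this contradicts Lemma 2, and (S3) follows.

*5) Measure of the resonant phases.* We have $|F|\le Cq$ on $\mathbb D(\theta_0,12\epsilon)$, together with (S3). Cartan's minimum modulus theorem [17] then gives, for $0<\delta<\frac12$, that $|F|\ge\delta^{CX}$ on $\mathbb D(\theta_0,\epsilon)$ outside discs whose radii sum to at most $\delta\epsilon$.

There are at most $(4L+3)^q$ vectors $m$, so we take $\delta=L^{-2}(4L+3)^{-q}$. We cover the admissible phases by $C/\epsilon$ intervals of radius $\epsilon$ with admissible centers. Outside a set of measure $C/L^2$ we get $|F|\ge e^{-CXQ}$ for all $m$ at once.

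By (S2), replacing $\mathcal E_K$ by $\mathcal E$ changes $F$ by at most $Cqe^{-cXQ^2}$, outside a further set of measure $CLe^{-c'K}\le L^{-2}$. The left side of Eq. (7) is therefore at least $\frac12e^{-CXQ}\ge e^{-Q^A}$. ∎

## Barriers to the transport

**Lemma 3.** *Let $\mu>0$ be small and $\nu=\ln(1/\mu)$. There are a phase $\theta_*$ and integers $\ell\le L\le\nu^3$ with the following property. Call a site $b$ a barrier if $\|\theta+b\beta-\theta_*\|\le\mu/(4\pi\lambda)$, and call $|x-b|\le2L$ its window. Let $I$ be a time interval of length at most $\exp(\nu^{1+1/(3A)})$, and let $M_b$ be the largest density in the window during $I$. If $|g|M_b\le\mu$, then for all $t,t'\in I$*

$$\sum_{x>b+\ell}\rho_x(t)\le\sum_{x\ge b-\ell}\rho_x(t')+\sqrt\mu\,M_b. \tag{S8}$$

*Proof.* Take $r=\lfloor\nu^{1/(2A)}\rfloor$, $q=2r+2$, $\ell=\lceil\nu^2\rceil$ and $L=q\ell$. Then $(q\ln L)^A\le\nu^{2/3}\le L$. By Theorem 2, Lemma 1 and Markov's inequality for $Y$, we can choose $\theta_*$ with two properties:

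- The energies $E_n=\mathcal E(\theta_*+n\beta)$ satisfy Eq. (7) with right side $\eta=e^{-\nu^{2/3}}$.
- The eigenfunctions satisfy $|\varphi_n(x)|\le L^2e^{-c|n-x|}$ for all $n$ and all $|x|\le2L$.

Translate $b$ to the origin, and rescale $\psi$ and $g$ so that $M_b=1$ and $|g|\le\mu$. Equation (1) becomes $i\dot\psi=(H_{\theta_*}+w)\psi$. Here $w_x=v_x+g|\psi_x|^2$, and the real static potential $v$ obeys $|v_x|\le\mu$. We write $\simeq$ for equality up to $O(e^{-c\ell})$.

*1) The population to the right of the barrier.* Let $\Pi$ project on the $\varphi_n$ with $n>0$, and let $\chi$ be the indicator of $|x|\le\ell$. The operator $\mathcal O=\chi\Pi\chi+1_{x>\ell}$ obeys

$$1_{x>\ell}\le\mathcal O\le1_{x\ge-\ell}. \tag{S9}$$

Completeness and decay of the $\varphi_n$ give $\mathcal O_{xy}\simeq\Pi_{xy}$ for $|x|,|y|\le\ell+2$. The commutator $[H_{\theta_*},\mathcal O]$ is supported in $|x|,|y|\le\ell+1$. Since $[H_{\theta_*},\Pi]=0$, its entries are $\simeq0$. Hence

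$$\frac d{dt}\langle\psi,\mathcal O\psi\rangle\simeq i\sum_{|x|,|y|\le\ell}(w_x-w_y)\,\Pi_{xy}\,\bar\psi_x\psi_y. \tag{S10}$$

*2) Local mode amplitudes.* For $|n|\le L$ let $\tilde\varphi_n$ be $\varphi_n$ restricted to $|x-n|\le\ell$. Define $a_n=\sum_x\tilde\varphi_n(x)\psi_x$, so that $|a_n|\le L$, and $\tilde\psi_x=\sum_{|n|\le L}\tilde\varphi_n(x)a_n$. Completeness and decay give $\tilde\psi_x\simeq\psi_x$ for $|x|\le L-\ell$. They also give $H_{\theta_*}\tilde\varphi_n\simeq E_n\tilde\varphi_n$. For $|n|\le L-2\ell$ we thus have

$$i\dot a_n\simeq E_na_n+V_n,\qquad V_n=\sum_x\tilde\varphi_n(x)\,(v_x+g|\tilde\psi_x|^2)\,\tilde\psi_x. \tag{S11}$$

The polynomial $V_n(a,\bar a)$ has real coefficients and degree at most 3. It involves only modes within $2\ell$ of $n$.

Let $\mathcal J_1(a,\bar a)$ be the right side of (S10) with $\psi$ replaced by $\tilde\psi$. It has degree at most 4 and involves only $|n|\le2\ell$. Writing $\|\cdot\|_1$ for the sum of the moduli of the coefficients, we have $\|V_n\|_1,\|\mathcal J_1\|_1\le\mu L^C$.

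*3) Recursion.* This step follows Refs. [8,9]. Define

$$\mathcal L_0=-i\sum_nE_n(a_n\partial_{a_n}-\bar a_n\partial_{\bar a_n}),\qquad\mathcal L_1=-i\sum_n(V_n\partial_{a_n}-\bar V_n\partial_{\bar a_n}).$$

Both operators reverse the parity of a polynomial under $a\leftrightarrow\bar a$, and $\mathcal J_1$ is odd. An odd polynomial contains no monomial built only from the $|a_n|^2$. Every other monomial of degree at most $q$ is an eigenvector of $\mathcal L_0$, with eigenvalue of modulus at least $\eta$. For $k\le r$ we may therefore set

$$U_k=\mathcal L_0^{-1}\mathcal J_k,\qquad\mathcal J_{k+1}=-\mathcal L_1U_k.$$

By induction $U_k$ is even and $\mathcal J_k$ is odd. Both have degree at most $2k+2$, involve only $|n|\le2k\ell$, and have norm at most $(\mu L^C/\eta)^k$. Since $L^C/\eta=\mu^{-o(1)}$ and $|a_n|\le L$, their values and gradients are at most $\mu^{3k/4}$.

The polynomial $U=\sum_{k\le r}U_k$ involves only $|n|\le L-2\ell$, so (S11) applies. The sum telescopes to $\dot U\simeq\mathcal J_1-\mathcal J_{r+1}$. As $r\nu\ll\ell$, we obtain

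$$\Big|\frac d{dt}\big(\langle\psi,\mathcal O\psi\rangle-U\big)\Big|\le2\mu^{3(r+1)/4},\qquad|U|\le2\mu^{3/4}.$$

The interval $I$ is shorter than $\mu^{-3r/4}$. So $\langle\psi,\mathcal O\psi\rangle$ varies on it by at most $6\mu^{3/4}\le\sqrt\mu$. Using (S9) and undoing the rescaling gives (S8). ∎

## Bounding the density and the width

We finally prove Theorem 1. Fix $\gamma<1$ with $\gamma[1+1/(3A)]>1$, and put $\mu=D^{-1/(\tau+2)}\ge1/D$. For $T$ large, Lemma 3 covers time intervals of length $T$, and $2\sqrt\mu\le1/e$. For every $\theta$, consecutive barriers are at most $C\mu^{-\tau-1}=C\mu D$ apart. Every spatial interval of length $D/2$ thus contains the whole window of a barrier.

Let $\bar\rho_x$ be the maximum of $\rho_x$ over $[0,t_1]$, where $t_1\le T$. Suppose that no site within $D$ of $x$ is dense during this time. Choose barriers $b<x<b'$ whose windows lie within $D$ of $x$ and do not contain $x$. Then

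$$\rho_x(t)\le\sum_{y>b+\ell}\rho_y(t)-\sum_{y\ge b'-\ell}\rho_y(t).$$

Apply (S8) at $b$ with the times $(t,0)$ and at $b'$ with the times $(0,t)$. This gives

$$\bar\rho_x\le\sum_{|y-x|\le D}\rho_y(0)+e^{-1}\max_{|y-x|\le D}\bar\rho_y. \tag{S12}$$

*Proof of iii).* Let $t_1\le T$ be the largest time up to which no site is dense. Then (S12) holds for all $x$. Iterating it gives

$$\bar\rho_x\le\sum_{k\ge0}e^{-k}\sum_{|y-x|\le(k+1)D}\rho_y(0)\le5\sum_ye^{-|x-y|/D}\rho_y(0)\le15DM(0). \tag{S13}$$

Hence $|g|M(t_1)\le15/D^2<1/D$. By continuity $t_1=T$, and Eq. (4) follows.

*Proof of i).* If $|g|M(T)>D^{-3}$, Eq. (2) holds. Otherwise we apply (S13) to the time-reversed solution $\overline{\psi(T-t)}$. This gives $M(0)\le15DM(T)$, and Eq. (2) holds again.

*Proof of ii).* Take $t_1=T$. Inequality (S12) holds for $|x|>R+D$, and $\bar\rho_x\le1$ elsewhere. The same iteration gives

$$\bar\rho_x\le5\sum_ye^{-|x-y|/D}\rho_y(0)+5e^{-\max\{|x|-R,\,0\}/D}. \tag{S14}$$

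For an integer $j>R+D$, choose barriers with windows in $(j-D,j)$ and in $(-j,-j+D)$. By (S8) and conservation of the norm,

$$\sum_{|x|>j}\rho_x(t)\le\sum_{|x|>j-D}\rho_x(0)+2\sqrt\mu\max_{j-D\le|y|\le j}\bar\rho_y.$$

We insert this in $\sigma^2=\sum_{j\ge0}(2j+1)\sum_{|x|>j}\rho_x$. For $j\le R+D$ we bound the inner sum by 1. The last term above is summed using (S14) and $\sum_{j\ge0}(2j+1)e^{-|j-|y||/D}\le CD(|y|+D)$. With $\sigma_0=\sigma(0)$, the result is

$$\sigma(t)^2\le(R+D+1)^2+(\sigma_0+D+1)^2+C\sqrt\mu\,D(\sigma_0+R+D)\le(\sigma_0+R+3D)^2$$

for $T$ large. This is Eq. (3). ∎
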